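\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\overline{\mathcal{K}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\lk}{\lambda_\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\title[Sharp coupling range and collapse in HFB theory]{Mass-Critical Neutron Stars in the Hartree--Fock--Bogoliubov Theory: Sharp Coupling Range and Rate of Collapse}
\author{Claude}
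\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hartree--Fock--Bogoliubov (HFB) model of neutron stars at and near its critical mass. For gravitational coupling $\kappa<4/\pi$, Chen, Guo, Nam and Ou Yang showed that ground states of critical mass exist for massless particles but not for massive ones. We prove this for every coupling at which some positive mass is stable, namely $\kappa\le\pi$ without spin and $\kappa\le4/\pi$ with spin. At the endpoint the critical mass is still positive, and ground states are taken in the closed form domain of the energy. For each fixed coupling in this range, we also obtain the exact square-root asymptotics of the energy and the blow-up profile of minimizers as the mass increases to its critical value.
\end{abstract}

\maketitle

\section{Introduction}

A star made of relativistic fermions resists its own gravity only up to a finite mass. The reason is that the kinetic energy $\sqrt{-\Delta+m^2}-m$ and the attraction $-\kappa|x-y|^{-1}$ scale alike at short distances. This limiting mass was found by Chandrasekhar \cite{Cha} and derived from many-body quantum mechanics by Lieb and Yau \cite{LY}. The \emph{Hartree--Fock--Bogoliubov} (HFB) theory restricts the many-body energy to quasi-free states \cite{BLS}. Unlike the \emph{Hartree--Fock} (HF) theory, it allows for Cooper pairs and for a non-integer particle number $\lambda$.

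For $0<\kappa<4/\pi$, Lenzmann and Lewin \cite{LL} showed that the HFB theory has a critical mass $\lk$, and that minimizers exist when $m>0$ and $\lambda<\lk$. In the same range of $\kappa$, Chen, Guo, Nam and Ou Yang \cite[Theorem 1.1]{CGNO} settled the case $\lambda=\lk$: the energy equals $-m\lk$, and it is attained if and only if $m=0$. Their later work on Yukawa interactions \cite{CGNO2} keeps the assumption $\kappa<4/\pi$ in the HFB setting. The approach to collapse has been described for boson stars \cite{GZ} and in the HF theory \cite[Theorem 1.6]{CGNO}. For HFB minimizers, Nguyen \cite{Ng} treated a semiclassical regime $\kappa\to0$, $\lambda\to\infty$, where pairing does not enter the limit.

The present paper strengthens \cite[Theorem 1.1]{CGNO} in two ways. We extend it to the optimal range of couplings, endpoint included. We also make it quantitative, by finding the energy, size and shape of the collapsing star as $\lambda\nearrow\lk$ at fixed $\kappa$. To our knowledge, the second result is new for every value of $\kappa$.

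\subsection{The critical mass}

Fix the number $q\ge1$ of spin states, and put $p=-i\nabla$ and $\Lambda=(1+p^2)^{1/2}$. We write $\|\cdot\|_j$ for the norm of the Schatten class $\fS_j$ over $L^2(\R^3;\C^q)$, and identify operators with their kernels. A \emph{state} is a pair $\omega=(\gamma,\alpha)\in\fS_1\times\fS_2$ such that
\[
\gamma^*=\gamma,\qquad \alpha^T=-\alpha,\qquad
0\le\Gamma:=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix}\le1 .
\]
Its mass is $M(\omega)=\Tr\gamma$ and its density is $\rho_\gamma$. The inequality $\Gamma^2\le\Gamma$ gives
\[
\sigma:=\gamma-\alpha\alpha^*\ge\gamma^2 .
\]
Let $\cK$ be the set of states for which $\|\omega\|_\cX=\|\Lambda^{1/2}\gamma\Lambda^{1/2}\|_1+\|\Lambda^{1/2}\alpha\|_2$ is finite. With $V=|x-y|^{-1}$, set
\begin{gather*}
D(f,g)=\iint V f(x)g(y)\,dx\,dy,\qquad X(a,b)=\Re\langle a,Vb\rangle_{L^2(\R^6)},\\
W(\gamma,\gamma')=D(\rho_\gamma,\rho_{\gamma'})-X(\gamma,\gamma'),
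\end{gather*}
and abbreviate $X(a)=X(a,a)$, $W(\gamma)=W(\gamma,\gamma)$. For $m\ge0$ and $\kappa>0$, the HFB energy, its infimum and the critical mass are
\begin{align*}
\cE_m(\omega)&=\Tr\big((\sqrt{p^2+m^2}-m)\gamma\big)-\tfrac\kappa2W(\gamma)-\tfrac\kappa2X(\alpha),\\
I_{m,\kappa}(\lambda)&=\inf\{\cE_m(\omega):\ \omega\in\cK,\ M(\omega)=\lambda\},\\
\lk&=\sup\{\lambda\ge0:\ \cE_0(\omega)\ge0\text{ for all }\omega\in\cK\text{ with }M(\omega)\le\lambda\}.
\end{align*}
By Theorem \ref{thm1}(1) below, this is the critical mass of \cite{LL,CGNO}. The threshold for the coupling is
\[
\kappa_c=\pi\quad\text{if }q=1,\qquad\qquad \kappa_c=4/\pi\quad\text{if }q\ge2 .
\]

To include $\kappa=\kappa_c$ we must complete the variational space. Consider the form
\[
h[\alpha]=\Tr(|p|\alpha\alpha^*)-\tfrac\kappa2X(\alpha)
\]
on antisymmetric kernels in $H^{1/2}(\R^6)$. It is nonnegative for $\kappa\le\kappa_c$ (Lemma \ref{lem:hardy}). Let $\cQ$ be the domain of its Friedrichs closure, with $\|\alpha\|_\cQ^2=h[\alpha]+\|\alpha\|_2^2$. Let $\cS$ be the space of operators with $\|B\|_\cS=\|\Lambda^{1/2}B\Lambda^{1/2}\|_1<\infty$. We use $(\sigma,\alpha)$ as coordinates for $\omega$ in the real Banach space
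\[
\cY=\{(\sigma,\alpha)\in\cS\times\cQ:\ \sigma^*=\sigma\},
\]
and denote by $\bK$ the set of states in $\cY$. The energy extends to $\cY$ through
\begin{equation}\label{eq:F}
\begin{gathered}
\cG(\omega):=\Tr(|p|\sigma)+h[\alpha],\qquad \cE_0(\omega)=\cG(\omega)-\tfrac\kappa2W(\gamma),\\
\cF_m(\omega):=\cE_m(\omega)+mM(\omega)=\cE_0(\omega)+\Tr(B_m\gamma),
\end{gathered}
\end{equation}
where $B_m=\sqrt{p^2+m^2}-|p|$ has norm $m$.

If $\kappa<\kappa_c$, then $h[\alpha]\ge(1-\kappa/\kappa_c)\Tr(|p|\alpha\alpha^*)$. In that case nothing has changed: $\bK=\cK$, and convergence in $\cY$ is convergence in $\cX$. If $\kappa=\kappa_c$, we shall see that $\cK$ is dense in $\bK$ and that both sets give the same infimum. Minimizers are always sought in $\bK$.

\begin{thm}[HFB minimizers in the sharp coupling range]\label{thm1}
If $\kappa>\kappa_c$, then $I_{m,\kappa}(\lambda)=-\infty$ for all $m\ge0$ and $\lambda>0$. If $0<\kappa\le\kappa_c$, then $0<\lk<\infty$ and the following hold.
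\begin{enumerate}
\item For every $m\ge0$, $I_{m,\kappa}(\lambda)$ is finite if and only if $\lambda\le\lk$, and $I_{m,\kappa}(\lk)=-m\lk$.
\item For $\lambda>0$, $I_{0,\kappa}(\lambda)$ has a minimizer if and only if $\lambda=\lk$. Minimizing sequences for $I_{0,\kappa}(\lk)$ normalized by $\cG=1$ are relatively compact in $\cY$ up to translations.
\item For $m>0$, $I_{m,\kappa}(\lk)$ has no minimizer.
\end{enumerate}
\end{thm}

Thus the critical mass jumps from a positive value to zero at $\kappa_c$. Since $\lk$ is nonincreasing in $\kappa$, the number $\lambda^*=\lim_{\kappa\nearrow4/\pi}\lk$ of \cite[Theorem 1.3]{CGNO} is positive. We also see that the assertion ``$\lk=0$ for $\kappa>4/\pi$'' in \cite[Remark 3]{LL}, which is quoted in \cite{CGNO}, requires $q\ge2$. At $\kappa=\kappa_c$ we do not claim that $\Tr(|p|\gamma)$ and $X(\alpha)$ are separately finite for a minimizer.

In \cite{CGNO}, dichotomy is excluded by means of the existence theorem of \cite{LL}, which does not cover $\kappa\ge4/\pi$. We show instead that any nonzero state with $\cE_0=0$ has a direction of negative second variation, given by a widely spread Cooper pair (Lemma \ref{lem:pair}). A second-order expansion was already used in \cite{LL} to study minimizers with $m>0$. Our argument also yields the following inequality.

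\begin{thm}[Gagliardo--Nirenberg inequality with a remainder]\label{thm2}
For $0<\kappa\le\kappa_c$ there is $c>0$ such that
\begin{equation}\label{eq:GN}
\cE_0(\omega)\ge c\,\big(\lk-M(\omega)\big)\,\cG(\omega)\qquad\text{for all }\omega\in\bK\text{ with }M(\omega)\le\lk .
\end{equation}
The factor $\lk-M(\omega)$ cannot be replaced by a lower power of it.
\end{thm}

\subsection{Collapse at fixed coupling}

Let $\cO$ be the set of minimizers of $I_{0,\kappa}(\lk)$ with $\cG=1$. For $\omega\in\cO$ define
\begin{equation}\label{eq:nu}
J(\omega)=\Tr(|p|^{-1}\gamma),\qquad
\nu(\omega)=\liminf_{\substack{\omega'\in\bK,\ \omega'\to\omega\\ M(\omega')<\lk}}\frac{\cE_0(\omega')}{\lk-M(\omega')},
\end{equation}
and put
\[
d_\kappa=\inf_{\omega\in\cO}\nu(\omega)J(\omega).
\]
The number $\nu(\omega)$ is the energy needed, per unit mass, to remove matter from $\omega$. Unless $\omega$ is a Slater determinant, $-\nu(\omega)$ is simply its chemical potential; see \eqref{eq:mu}.

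\begin{thm}[Limiting profile of HFB minimizers]\label{thm3}
Let $0<\kappa\le\kappa_c$ and $m>0$. Then $d_\kappa\in(0,\infty)$ is attained, $I_{m,\kappa}(\lambda)$ has a minimizer for all $\lambda<\lk$ close to $\lk$, and
\begin{equation}\label{eq:law}
I_{m,\kappa}(\lambda)+m\lambda=\big(1+o(1)\big)\,m\sqrt{2d_\kappa(\lk-\lambda)}\qquad\text{as }\lambda\nearrow\lk .
\end{equation}
Let $\omega_n$ minimize $I_{m,\kappa}(\lambda_n)$, where $\lambda_n\nearrow\lk$, and put $\epsilon_n=1/\cG(\omega_n)$. Along a subsequence, there are $z_n\in\R^3$ and an optimizer $\omega\in\cO$ of $d_\kappa$ such that
\[
\epsilon_n^3\,(\gamma_n,\alpha_n)(\epsilon_nx+z_n,\epsilon_ny+z_n)\to\omega\quad\text{strongly in }\cY
\]
and
\begin{equation}\label{eq:rate}
\epsilon_n=\frac{1+o(1)}{m}\Big[\frac{2\nu(\omega)(\lk-\lambda_n)}{J(\omega)}\Big]^{1/2}.
\end{equation}
\end{thm}

For $\kappa<4/\pi$ the existence assertion is contained in \cite{LL}. For $\kappa\ge4/\pi$ we do not address existence far below the critical mass.

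The final energy comparison in the proof follows that of \cite[Theorem 1.6]{CGNO}, but its inputs are different. In the HF theory, $J<\infty$ comes from the pointwise decay of finitely many orbitals. Here $\gamma$ may have infinite rank, and we deduce $J<\infty$ from \eqref{eq:GN} by cutting out low momenta. Moreover, since the mass varies, we must show that the lower limit in \eqref{eq:nu} is realized at every small mass deficit.

\subsection*{Organization of the proof}
Section \ref{sec2} treats the space $\cY$ and some deformations of states. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, and Theorem \ref{thm3} in Section \ref{sec4}. We assume $0<\kappa\le\kappa_c$ unless stated otherwise. Constants may depend on $\kappa$ and $q$.

\section{The energy space}\label{sec2}

\subsection{Two-body Hardy inequalities}

We use the following known facts in $\R^d$, $d\ge3$. The sharp constant in $|p|\ge \mathcal C_d|x|^{-1}$ is
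\[
\mathcal C_d=2\,\Gamma\big(\tfrac{d+1}4\big)^2\big/\,\Gamma\big(\tfrac{d-1}4\big)^2,
\]
and it is already sharp on radial functions \cite{He,Ya}. Moreover, for $0<s<1/2$ there is $a>0$ such that
\begin{equation}\label{eq:SSS}
|p|-\mathcal C_d|x|^{-1}\ge a\,\tau^{1-2s}|p|^{2s}-\tau\qquad\text{for all }\tau>0 .
\end{equation}
This is due to Solovej, S\o rensen and Spitzer \cite{SSS} for $d=3$, and to Frank \cite[Theorem 1.2]{Fr} in general.

Fix smooth radial functions $\theta_1,\theta_2$ of $x-y$ with $\theta_1^2+\theta_2^2=1$, such that $\theta_1=0$ for $|x-y|\le1$ and $\theta_1=1$ for $|x-y|\ge2$.

\begin{lem}\label{lem:hardy}
The form $h$ is nonnegative if and only if $\kappa\le\kappa_c$. In that case, for $0<s<1/2$ and $\alpha\in\cQ$,
\begin{equation}\label{eq:two}
\|\Lambda^s\alpha\|_2+\|\Lambda^{1/2}\alpha\Lambda^{-1/4}\|_2+\|\Lambda^{1/2}(\theta_1\alpha)\|_2\le C_s\|\alpha\|_\cQ .
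\end{equation}
\end{lem}

\begin{proof}
Let $p_1,p_2$ be the momenta of $x,y$. Then $k=(p_1-p_2)/2$ and $\xi=p_1+p_2$ are the momenta of $r=x-y$ and $(x+y)/2$. By antisymmetry, $h$ is the form of $\frac12(|p_1|+|p_2|)-\frac{\kappa}{2|r|}$, and
\begin{equation}\label{eq:tri}
|k|+\big(|\xi|/2-|k|\big)_+\le\tfrac12(|p_1|+|p_2|)\le|k|+|\xi|/2 .
\end{equation}
For $q=1$, antisymmetry means that $\alpha$ is odd in $r$. For $q\ge2$, even functions of $r$ occur as well, multiplied by an antisymmetric spin matrix. We claim that on the functions of $r$ that occur,
\begin{equation}\label{eq:rel}
|k|-\frac{\kappa_c}{2|r|}\ge a\,\tau^{1-2s}|k|^{2s}-\tau\qquad\text{for all }\tau>0,
\end{equation}
and that $\kappa_c/2$ is the sharp Hardy constant.

For $q\ge2$ this is \eqref{eq:SSS}, since $\mathcal C_3=2/\pi$. For $q=1$ we expand in spherical harmonics. By Bochner's relation \cite[Chapter IV]{SW}, each channel of angular momentum $\ell$ is unitarily equivalent to the radial functions on $\R^{3+2\ell}$, with $|r|$ and $|k|$ preserved. For $\ell=1$ we use \eqref{eq:SSS} with $\mathcal C_5=\pi/2$. For $\ell\ge3$ we have $\mathcal C_{3+2\ell}\ge\mathcal C_9=9\pi/8$, so the left side of \eqref{eq:rel} is at least $\frac59|k|\ge\frac59(\tau^{1-2s}|k|^{2s}-\tau)$. This proves the claim.

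It follows from \eqref{eq:tri} that $h\ge0$ for $\kappa\le\kappa_c$. If $\kappa>\kappa_c$, take a function of $r$ on which $|k|-\frac\kappa{2|r|}$ is negative, and multiply it by a widely spread function of $(x+y)/2$. Then $h<0$ by the upper bound in \eqref{eq:tri}.

It suffices to prove \eqref{eq:two} for $\alpha\in H^{1/2}(\R^6)$. For fixed $\xi$, use \eqref{eq:rel} with $s=1/4$ and $\tau=b|\xi|$. Distinguishing $|k|\le|\xi|/4$ from $|k|>|\xi|/4$ in \eqref{eq:tri}, we obtain
\[
h\ge\big(\min\{1/4,\ a\sqrt b/2\}-b\big)|\xi|,
\]
and the coefficient is positive for small $b$. Together with \eqref{eq:rel} for $\tau=1$, this gives
\[
\langle\alpha,(|\xi|+|k|^{2s})\alpha\rangle\le C_s\|\alpha\|_\cQ^2 .
\]
The first term of \eqref{eq:two} is now controlled because $|p_1|\le|k|+|\xi|/2$. So is the second, because $\Lambda_1\Lambda_2^{-1/2}\le\Lambda_2^{1/2}+|\xi|$, where $\Lambda_j=(1+p_j^2)^{1/2}$.

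Finally, the commutators $[|p_1|,\theta_j]$ are bounded, since $\|[|p|,f]\|\le C\int|\zeta||\hat f(\zeta)|\,d\zeta$ for $f\in C_c^\infty$. Therefore
\[
h[\theta_1\alpha]+h[\theta_2\alpha]=h[\alpha]+\sum_{j}\Re\big\langle\theta_j\alpha,[|p_1|,\theta_j]\alpha\big\rangle\le C\|\alpha\|_\cQ^2 .
\]
As $h[\theta_2\alpha]\ge0$ and $X(\theta_1\alpha)\le\|\alpha\|_2^2$, the third term is controlled too.
\end{proof}

The spaces $\cQ$ and $\cS$ are stable under adjoints and complex conjugation. Also, $\cS$ is a Banach algebra embedded in $H^{1/2}(\R^6)$. For $\alpha_j\in\cQ$, \eqref{eq:two} shows that the operators $\Lambda^{\pm1/2}\alpha_1\Lambda^{\mp1/2}$, $\Lambda^{1/2}\alpha_1\alpha_2$ and $\alpha_1\alpha_2\Lambda^{1/2}$ are Hilbert--Schmidt. Hence the following operator products are bounded multilinear maps:
\begin{equation}\label{eq:prod}
\cQ\cS\subset\cS,\qquad\cS\cQ\subset\cS,\qquad\cQ\cQ\cQ\subset H^{1/2}(\R^6),\qquad\cQ\cQ\cQ\cQ\subset\cS .
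\end{equation}

For $\gamma,\gamma'\ge0$ we have $W(\gamma,\gamma')\ge0$, because $|\gamma(x,y)|^2\le\rho_\gamma(x)\rho_\gamma(y)$. The Hardy--Littlewood--Sobolev inequality and the embedding $\dot H^{1/4}\subset L^{12/5}$ give
\begin{equation}\label{eq:HLS}
X(\gamma)\le D(\rho_\gamma,\rho_\gamma)\le C\big(\Tr|p|^{1/2}\gamma\big)^2\qquad(\gamma\ge0).
\end{equation}
By Cauchy--Schwarz and a decomposition into nonnegative operators, it follows that for self-adjoint $\gamma,\gamma'$,
\begin{equation}\label{eq:W}
|W(\gamma,\gamma')|\le C\|\Lambda^{1/4}\gamma\Lambda^{1/4}\|_1\|\Lambda^{1/4}\gamma'\Lambda^{1/4}\|_1 .
\end{equation}
In particular $M$, $\cG$ and $\cF_m$ are continuous polynomials on $\cY$. A set of states is bounded in $\cY$ exactly when $\cG+M$ is bounded on it.

\subsection{Deformations of states}

The operators $\Gamma$ and $1-\Gamma$ are antiunitarily equivalent, so only $\Gamma\ge0$ ever needs checking. The set of states is convex and closed under weak operator limits with bounded mass. It is also preserved by the following three operations.

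\begin{itemize}
\item The \emph{dilation} $\omega^{(b)}=b^3\omega(bx,by)$. It preserves $M$, multiplies $\cG$ and $\cE_0$ by $b$, and satisfies
\begin{equation}\label{eq:dil}
\cF_m(\omega^{(b)})=b\,\cF_{m/b}(\omega).
\end{equation}
\item The \emph{dilution} $(t\gamma,\sqrt t\,\alpha)$, $0\le t\le1$. Its matrix dominates $\mathrm{diag}(\sqrt t,1)\,\Gamma\,\mathrm{diag}(\sqrt t,1)$. It multiplies $M$ and $\cG$ by $t$, and
\begin{equation}\label{eq:dilu}
\cE_0(t\gamma,\sqrt t\,\alpha)=t\,\cG(\omega)-t^2\tfrac\kappa2W(\gamma).
\end{equation}
\item The map $A\cdot\omega=(A\gamma A^*,A\alpha A^T)$ for $\|A\|\le1$. Its matrix dominates $\mathrm{diag}(A,\bar A)\,\Gamma\,\mathrm{diag}(A,\bar A)^*$.
\end{itemize}

Optimizing \eqref{eq:two} over dilations, we get
\begin{equation}\label{eq:sub}
\Tr(|p|^{2s}\gamma)\le C_s\,\cG(\omega)^{2s}M(\omega)^{1-2s}\qquad(\omega\in\bK,\ 0<s<1/2).
\end{equation}

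We also need two flows. The first is the Bogoliubov rotation generated by $\phi\in\cQ$:
\begin{equation}\label{eq:R}
\dot\gamma=\phi\alpha^*+\alpha\phi^*,\qquad\dot\alpha=\phi-\gamma\phi-\phi\bar\gamma .
\end{equation}
We call its time-one map $R_\phi$, so that its solution is $t\mapsto R_{t\phi}\omega$. The second flow, $T_s$, is given by
\begin{equation}\label{eq:T}
\dot\gamma=\gamma-\gamma^2+\alpha\alpha^*,\qquad\dot\alpha=\alpha-\gamma\alpha-\alpha\bar\gamma .
\end{equation}
It reweights the quasi-free state by an exponential of the particle number.

\begin{lem}\label{lem:flow}
On any ball of $\cY$, the maps $R_\phi$ and $T_s$ are defined for small $\|\phi\|_\cQ$ and $|s|$. They are smooth in $(\phi,\omega)$ and $(s,\omega)$ with bounded derivatives, and they send states to states. The map $R_\phi$ preserves weak operator convergence of $(\gamma,\alpha)$. For each $\omega\in\bK$ there are arbitrarily small $\phi\in\cQ$ with $R_\phi\omega\in\cK$.
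\end{lem}

\begin{proof}
In the coordinate $\sigma$, the equations \eqref{eq:R} and \eqref{eq:T} become, respectively,
\[
\dot\sigma=(\gamma\phi+\phi\bar\gamma)\alpha^*+\text{h.c.},\qquad
\dot\sigma=\sigma-\gamma^2+\big((\gamma\alpha+\alpha\bar\gamma)\alpha^*+\text{h.c.}\big).
\]
Insert $\gamma=\sigma+\alpha\alpha^*$ and use \eqref{eq:prod}. Both vector fields are then continuous polynomials on $\cY$, which gives existence and smoothness.

Equation \eqref{eq:R} says that $\dot\Gamma=[\Phi,\Gamma]$ with $\Phi=\left(\begin{smallmatrix}0&\phi\\-\phi^*&0\end{smallmatrix}\right)$. So $R_\phi$ is conjugation by the unitary $e^\Phi$. Equation \eqref{eq:T} says that $\dot\Gamma=G\Gamma+\Gamma G^*$ with $G=\frac12(1-\Gamma)\,\mathrm{diag}(1,-1)$. So $\Gamma(s)=Z\Gamma(0)Z^*\ge0$, where $\dot Z=GZ$ and $Z(0)=1$.

For the last assertion take $\phi=\alpha'-\alpha$, where $\alpha'\in H^{1/2}(\R^6)$ is close to $\alpha$ in $\cQ$. The pairing matrix of $R_\phi\omega$ is $\alpha'-\int_0^1(\gamma(t)\phi+\phi\bar\gamma(t))\,dt$. It lies in $H^{1/2}(\R^6)$ by \eqref{eq:prod}, and hence $R_\phi\omega\in\cK$.
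\end{proof}

Combining this with a dilution, we see that
\begin{equation}\label{eq:dense}
\text{each }\omega\in\bK\text{ is a limit in }\cY\text{ of states in }\cK\text{ of mass at most }M(\omega).
\end{equation}

At $\kappa=\kappa_c$, spatial cutoffs destroy the cancellation between the two terms of $h$. We therefore use smoothing cutoffs. For $\omega\in\cK$ let
\[
\gamma^{[2]}=(1-\mathrm{Ex})\,\gamma\otimes\gamma+|\alpha\rangle\langle\alpha|\ge0,
\]
where $\mathrm{Ex}$ exchanges the two particles. Then $\Tr(V\gamma^{[2]})=W(\gamma)+X(\alpha)$. Let $0\le A\le1$ with $|p|(1-A)$ bounded, and put $\mathbb A=A\otimes A$. Hardy's inequality $\||x-y|^{-1}u\|\le2\|\nabla u\|$ gives
\begin{equation}\label{eq:VA}
\|V(1-\mathbb A)\|\le4\,\big\||p|(1-A)\big\| .
\end{equation}
Passing from $\omega$ to $A\cdot\omega$ replaces $\gamma^{[2]}$ by $\mathbb A\gamma^{[2]}\mathbb A$. Hence
\begin{equation}\label{eq:cut}
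\cE_0(\omega)-\cE_0(A\cdot\omega)=\Tr\big((|p|-A|p|A)\gamma\big)-\tfrac\kappa2\Re\Tr\big((1+\mathbb A)V(1-\mathbb A)\gamma^{[2]}\big).
\end{equation}

\section{Hartree--Fock--Bogoliubov minimizers}\label{sec3}

\subsection{Stability and instability}

\begin{lem}\label{lem:crit}
We have $0<\lk<\infty$ if $\kappa\le\kappa_c$, and $\lk=0$ if $\kappa>\kappa_c$. In both cases $I_{m,\kappa}(\lambda)=-\infty$ for $\lambda>\lk$. For $\kappa\le\kappa_c$, the infimum $I_{m,\kappa}(\lambda)$ may be taken over $\bK$, and
\begin{equation}\label{eq:zero}
\inf\{\cE_0(\omega):\ \omega\in\bK,\ M(\omega)\le\lk,\ \cG(\omega)=1\}=0 .
\end{equation}
\end{lem}

\begin{proof}
For $\kappa\le\kappa_c$, \eqref{eq:HLS} and \eqref{eq:sub} give $\cE_0\ge(1-CM)\cG$, so $\lk>0$. Next, take $n^3$ disjoint translates of one bump function in a cube of side $n$. The projection onto their span has kinetic energy $Cn^3$ and $W\ge cn^5$. So $\lk<\infty$.

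For $\kappa>\kappa_c$, choose $\phi$ and $\eps>0$ with $h[\phi]+\eps\Tr(|p|\phi\phi^*)<0$. For all small $t>0$, the pair $(t(1+\eps)\phi\phi^*,\sqrt t\,\phi)$ is a state, since $1-\bar\gamma\ge(1+\eps)^{-1}$. It has $\cE_0<0$, so $\lk=0$.

Now let $\kappa>0$ be arbitrary, and let $\omega\in\cK$ with $M(\omega)\le\lambda$. Put $\Pi=1(|p|>r)$, and choose $0\le\gamma_0\le1-\Pi$ so that the state $\Pi\cdot\omega+(\gamma_0,0)$ has mass $\lambda$. Its energy is at most $\cE_m(\Pi\cdot\omega)+r\lambda$. Letting $r\to0$ gives $I_{m,\kappa}(\lambda)\le\cE_m(\omega)$. If $\lambda>\lk$, we may take $\cE_0(\omega)<0$ and dilate, so that $I_{m,\kappa}(\lambda)=-\infty$. If $\kappa\le\kappa_c$, the same inequality extends to $\bK$ by \eqref{eq:dense}.

By dilution and \eqref{eq:dense}, $\cE_0\ge0$ on $\bK\cap\{M\le\lk\}$. On the other hand, there are states with $\cG=1$, $\cE_0<0$ and masses $\lambda_n\searrow\lk$. Diluting them by $t_n=\lk/\lambda_n$ gives states of mass $\lk$ with $\cG=t_n$ and $\cE_0\le t_n-t_n^2$. After a dilation, this proves \eqref{eq:zero}.
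\end{proof}

\subsection{Weak limits}

\begin{lem}\label{lem:lsc}
Let $\omega_n\in\bK$ be bounded in $\cY$, with $M(\omega_n)\le\lk$. Suppose that $(\gamma_n,\alpha_n)\to(\gamma,\alpha)=\omega$ in the weak operator topology. Then $\omega\in\bK$, and $\cF_m(\omega)\le\liminf\cF_m(\omega_n)$ for all $m\ge0$.
\end{lem}

\begin{proof}
{\bf Step 1.} We show that $\omega\in\bK$. Clearly $\omega$ is a state, $\alpha\in\cQ$, and $\beta_n=\alpha_n-\alpha\rightharpoonup0$ in $\cQ$. For $f\in C_c^\infty$,
\[
\langle f,\sigma f\rangle=\lim_{n\to\infty}\big(\langle f,\sigma_nf\rangle+\|\beta_n^*f\|^2\big).
\]
By \eqref{eq:two} and Rellich's theorem, $\beta_n\to0$ in $L^2_{\rm loc}(\R^6)$. So we may replace $\beta_n$ by $\theta_1\beta_n$ in this formula. Fatou's lemma and \eqref{eq:two} then give
\[
\Tr(\Lambda\sigma)\le\liminf_{n\to\infty}\big(\Tr(\Lambda\sigma_n)+\|\Lambda^{1/2}(\theta_1\beta_n)\|_2^2\big)<\infty .
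\]

\medskip\noindent
{\bf Step 2.} Fix $g\in C_c^\infty(\R^3;[0,1])$ with $g(0)=1$, and set
\[
E_j=g(p/j)\,g(x/j)\,g(p/j),\qquad A_j=1-E_j .
\]
Then $\Lambda E_j$ is compact, and $A_j\to0$ strongly on $H^{1/2}$. We claim that for fixed $j$, the function $\cE_0(\omega)-\cE_0(A_j\cdot\omega)$ is weakly continuous on $\cY$-bounded subsets of $\cK$.

In \eqref{eq:cut}, the operator $|p|-A_j|p|A_j$ is compact. Put $L=\Lambda^{1/4}\otimes1+1\otimes\Lambda^{1/4}$. By \eqref{eq:two}, $L\gamma^{[2]}$ is bounded in trace norm, and it depends weakly continuously on $\omega$. So it suffices to show that $V(1-A_j\otimes A_j)L^{-1}$ is compact. For this we check that $V(E_j\otimes E_j)$ and $V(E_j\otimes\Lambda^{-1/4})$ are compact. The first is compact by Hardy's inequality. In the second, Hardy's inequality lets us approximate $E_j$ by finite-rank operators with range in $C_c^\infty$. For $f\in C_c^\infty$,
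\[
\|V(f\otimes u)\|^2=\int\big(|f|^2*|\cdot|^{-2}\big)|u|^2 .
\]
The weight is bounded and vanishes at infinity, so $u\mapsto V(f\otimes u)$ is compact on $H^{1/4}$. The claim follows.

\medskip\noindent
{\bf Step 3.} We prove the inequality. Since $B_m\ge0$ and $\cE_0(\omega_n)\ge0$, we may assume $m=0$ and $\omega\ne0$. Let $0<\eps<M(\omega)/2$. By Lemma \ref{lem:flow}, choose $\phi$ such that $\omega'=R_\phi\omega\in\cK$, and such that $R_\phi$ changes $M$ and $\cE_0$ by at most $\eps$ at $\omega$ and at all $\omega_n$. Choose $\omega_n'\in\cK$ whose $\cY$-distance from $R_\phi\omega_n$ tends to zero. Then $\omega'_n\to\omega'$ weakly. Since $1-A_j^2$ is compact, for large $j$ we have
\[
\limsup_{n\to\infty}M(A_j\cdot\omega_n')\le\lk+\eps-\Tr\big((1-A_j^2)\gamma'\big)<\lk .
\]
Thus $\cE_0(A_j\cdot\omega'_n)\ge0$ for large $n$, and Step 2 gives
\[
\liminf_{n\to\infty}\cE_0(\omega_n)+\eps\ge\liminf_{n\to\infty}\cE_0(\omega_n')\ge\cE_0(\omega')-\cE_0(A_j\cdot\omega').
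\]
As $j\to\infty$, $A_j\cdot\omega'\to0$ in $\cX$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\subsection{Adding a Cooper pair}

The next lemma is the key step. It requires no information on the decay of $\omega$.

\begin{lem}\label{lem:pair}
Let $\omega\in\bK$ be nonzero with $\cE_0(\omega)=0$. Then there is $\phi\in\cQ$ such that $e(t)=\cE_0(R_{t\phi}\omega)$ and $N(t)=M(R_{t\phi}\omega)$ satisfy
\[
N'(0)=0,\qquad N''(0)>0,\qquad e''(0)<0 .
\]
In particular, $M(\omega)\ge\lk$.
\end{lem}

\begin{proof}
Put $\lambda=M(\omega)$.

\medskip\noindent
{\bf Step 1.} We find an antisymmetric kernel $\psi$ with $\|\psi\|_2=1$, which is a finite sum of tensor products of $C_c^\infty$ functions, such that
\begin{equation}\label{eq:psi}
h[\psi]<\kappa\lambda\Tr\big(|x|^{-1}\psi\psi^*\big).
\end{equation}
We have
\[
\cG(\omega)=\tfrac\kappa2W(\gamma)<\kappa D(\rho_\gamma,\rho_\gamma)\le\kappa\lambda\sup_z\int\frac{\rho_\gamma(x)}{|x-z|}\,dx .
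\]
Hence, for $U=\min\{|x-z|^{-1},j\}$ with suitable $z$ and $j$,
\[
\Tr\big((|p|-\kappa\lambda U)\sigma\big)+h_U[\alpha]<0,\qquad\text{where }h_U[\alpha]:=h[\alpha]-\kappa\lambda\Tr(U\alpha\alpha^*).
\]
So either $h_U[\alpha]<0$, or $\langle u,(|p|-\kappa\lambda U)u\rangle<0$ for some unit vector $u$. In the second case, pick a unit vector $v\perp u$ with $\langle v,|p|v\rangle$ small enough. Then $h_U[u\otimes v-v\otimes u]<0$. In either case the continuous form $h_U$ takes a negative value on $\cQ$. Density and a translation give \eqref{eq:psi}.

\medskip\noindent
{\bf Step 2.} Let $\phi(x,y)=e^{i\vartheta}L^{-3}\psi(x/L,y/L)$ with $L$ large. Choose the phase $\vartheta=\vartheta_L$ so that $N'(0)=2\Re\langle\alpha,\phi\rangle=0$. At $t=0$, the derivatives $\dot\gamma,\dot\alpha$ are given by \eqref{eq:R}, and
\[
\ddot\gamma=\phi\dot\alpha^*+\dot\alpha\phi^*,\qquad\ddot\alpha=-\dot\gamma\phi-\phi\,\overline{\dot\gamma}.
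\]
For $\omega\in\cK$, differentiation gives
\begin{equation}\label{eq:e2}
e''(0)=\Tr(|p|\ddot\gamma)-\kappa W(\gamma,\ddot\gamma)-\kappa W(\dot\gamma)-\kappa X(\dot\alpha)-\kappa X(\alpha,\ddot\alpha).
\end{equation}
Each of $\dot\gamma,\dot\alpha,\ddot\gamma,\ddot\alpha$ is a sum of a fixed number of kernels $Z=f_L\otimes u$ or $Z=u\otimes f_L$. Here $u\in L^2$, and $f_L=L^{-3/2}f(\cdot/L)$ with $f$ in a fixed finite subset of $C_c^\infty$. For such $Z$, Hardy's inequality gives
\begin{equation}\label{eq:Z}
|\Tr(|p|Z)|+\|VZ\|_{L^2(\R^6)}+\big\|\rho_Z*|\cdot|^{-1}\big\|_\infty\le CL^{-1}\|u\|,
\end{equation}
where $|p|$ is applied to $f_L$. So the right side of \eqref{eq:e2} is continuous in $(\gamma,\alpha)\in\fS_1\times\fS_2$. The left side is continuous on $\cY$, and hence \eqref{eq:e2} holds on $\bK$.

Now let $L\to\infty$. Since $f_L\rightharpoonup0$ and $\gamma,\alpha$ are compact, the kernels
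\[
\dot\gamma,\qquad\dot\alpha-\phi,\qquad\ddot\gamma-2\phi\phi^*,\qquad\ddot\alpha
\]
are sums of the above type with $\|u\|\to0$. Therefore $N''(0)\to2$, and by \eqref{eq:Z},
\[
e''(0)=2h[\phi]-2\kappa D(\rho_\gamma,\rho_{\phi\phi^*})+2\kappa X(\gamma,\phi\phi^*)+o(1/L).
\]
Here $Lh[\phi]=h[\psi]$. The kernel $LV(\phi\phi^*)$ is a unitary dilation of a fixed function in $L^2(\R^6)$, so it tends weakly to zero, and $LX(\gamma,\phi\phi^*)\to0$. By dominated convergence,
\[
L\,D(\rho_\gamma,\rho_{\phi\phi^*})=\int\rho_\gamma(x)\,\big(\rho_{\psi\psi^*}*|\cdot|^{-1}\big)(x/L)\,dx\to\lambda\Tr\big(|x|^{-1}\psi\psi^*\big).
\]
Thus \eqref{eq:psi} gives $e''(0)<0$ for large $L$.

If $M(\omega)<\lk$, then $e(t)\ge0=e(0)$ for small $|t|$, which contradicts $e''(0)<0$.
\end{proof}

\begin{lem}[Compactness]\label{lem:comp}
Let $\omega_n\in\bK$ satisfy $M(\omega_n)\le\lk$, $\cG(\omega_n)=1$ and $\cE_0(\omega_n)\to0$. Then, up to translations, a subsequence converges in $\cY$ to an element of $\cO$.
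\end{lem}

\begin{proof}
We first exclude vanishing in the sense of Lions \cite{Li}. By \eqref{eq:sub}, $\Tr(\Lambda^{3/4}\gamma_n)$ is bounded, so $\rho_n=\rho_{\gamma_n}$ is bounded in $L^1\cap L^{4/3}$. Split $V$ at $|x-y|=\eta$ and $|x-y|=1/\eta$, with $0<\eta<1$, and use Young's inequality on the inner part. This gives
\[
\frac2\kappa+o(1)=W(\gamma_n)\le D(\rho_n,\rho_n)\le C\eta^{1/2}+C_\eta\sup_z\int_{B(z,1)}\rho_n .
\]
After translations, $\int_{B(0,1)}\rho_n\ge c>0$. Since $1_{B(0,1)}\Lambda^{-1/4}$ is compact, a subsequence has a nonzero weak limit $\omega$. Lemmas \ref{lem:crit} and \ref{lem:lsc} give $\cE_0(\omega)=0$, and then Lemma \ref{lem:pair} gives $M(\omega)=\lk$.

For nonnegative operators, weak convergence and convergence of traces imply convergence in $\fS_1$. So $\gamma_n\to\gamma$ in $\fS_1$. The bounds $\alpha_n\alpha_n^*\le\gamma_n$ and $\alpha_n^*\alpha_n\le\bar\gamma_n$ then give $\alpha_n\to\alpha$ in $\fS_2$, and hence $\sigma_n\to\sigma$ in $\fS_1$. By \eqref{eq:W} and the bound on $\Tr(\Lambda^{3/4}\gamma_n)$, we have $W(\gamma_n)\to W(\gamma)$. Therefore $\cG(\omega)=1$. The two terms of $\cG$ are lower semicontinuous along this sequence, so each of them converges. This yields $\sigma_n\to\sigma$ in $\cS$ and $\alpha_n\to\alpha$ in $\cQ$.
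\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{lem:crit} gives the statements on $\lk$ and on instability. It also gives $I_{m,\kappa}(\lambda)\ge-m\lambda$ for $\lambda\le\lk$, and by dilation $I_{0,\kappa}(\lambda)=0$ for such $\lambda$. Part (2) now follows from \eqref{eq:zero} and Lemmas \ref{lem:pair} and \ref{lem:comp}.

The rest is the scaling argument of \cite[Lemma 1.2]{CGNO}. For $\omega\in\cO$, dominated convergence gives $\cF_m(\omega^{(b)})=\Tr(bB_{m/b}\gamma)\to0$ as $b\to\infty$. Hence $I_{m,\kappa}(\lk)=-m\lk$. If $m>0$, every state of mass $\lk$ has $\cF_m\ge\Tr(B_m\gamma)>0$, so this value is not attained.
\end{proof}

We deduce Theorem \ref{thm2} from a lemma that will be used again in Section \ref{sec4}. Put $F_m(\lambda)=I_{m,\kappa}(\lambda)+m\lambda$.

\begin{lem}\label{lem:add}
There is $c_0>0$ with the following property. If $m\ge0$, $\omega\in\bK$, $0<M(\omega)\le\lambda\le\lk$ and $\cE_0(\omega)+m\le c_0\,\cG(\omega)$, then
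\[
F_m(\lambda)\le\cF_m(\omega)-c_0\,\big(\lambda-M(\omega)\big)\,\cG(\omega).
\]
\end{lem}

\begin{proof}
Suppose that $(m_n,\omega_n,\lambda_n)$ is a counterexample for $c_0=1/n$. By \eqref{eq:dil} we may assume $\cG(\omega_n)=1$. Then $m_n\to0$, and by Lemma \ref{lem:comp} we may assume $\omega_n\to\omega\in\cO$. Take $\phi$ from Lemma \ref{lem:pair}, and $a>0$ with $e''(0)+aN''(0)<0$. Fix $t_0>0$ so small that $e''+aN''<0$ on $[-t_0,t_0]$ and $N(\pm t_0)>\lk$.

The functions $f_n(t)=(\cF_{m_n}+aM)(R_{t\phi}\omega_n)$ converge to $e+aN$ in $C^2[-t_0,t_0]$. So they are concave for large $n$, and $f_n\le f_n(0)$ on one of the intervals $[-t_0,0]$ and $[0,t_0]$. On that interval the mass runs from $M(\omega_n)\le\lambda_n$ to a value above $\lk$, so it equals $\lambda_n$ somewhere. Evaluating $f_n$ there gives
\[
F_{m_n}(\lambda_n)\le\cF_{m_n}(\omega_n)-a\big(\lambda_n-M(\omega_n)\big).
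\]
This is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $\omega\neq0$. If $\cE_0(\omega)\le c_0\cG(\omega)$, apply Lemma \ref{lem:add} with $m=0$ and $\lambda=\lk$. Otherwise \eqref{eq:GN} holds with $c=c_0/\lk$. By \eqref{eq:dilu}, the dilutions of an element of $\cO$ satisfy
\begin{equation}\label{eq:opt}
\cE_0=t(1-t)=\lk^{-1}(\lk-M)\,\cG,
\end{equation}
so the power is optimal.
\end{proof}

\section{Limiting behavior of Hartree--Fock--Bogoliubov minimizers}\label{sec4}

\subsection{Limiting optimization problem}

\begin{lem}[Low momenta]\label{lem:IR}
If $\omega\in\bK$, $M(\omega)\le\lk$ and $\cG(\omega)>1/2$, then
\begin{equation}\label{eq:IR}
n_\omega(r):=\Tr\big(1(|p|\le r)\gamma\big)\le C\big(r^2+\cE_0(\omega)\big)\qquad\text{for all }r>0 .
\end{equation}
In particular, $J$ is bounded on $\cO$. Moreover, suppose that $\omega_n\in\bK$, $M(\omega_n)\le\lk$, $\omega_n\to\omega\in\cO$ in $\cY$, and $0<m_n\to0$. Then
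\begin{equation}\label{eq:Bm}
\Tr(B_{m_n}\gamma_n)\ge\tfrac12m_n^2\big(J(\omega)+o(1)\big),
\end{equation}
with equality if $\cE_0(\omega_n)=O(m_n^2)$.
\end{lem}

\begin{proof}
For \eqref{eq:IR} we may assume that $r$ is small and, by \eqref{eq:dense}, that $\omega\in\cK$. Take $A=1(|p|>r)$ in \eqref{eq:cut}. Then $1-\mathbb A$ is a projection, and
\[
\Tr\gamma^{[2]}\le\lk^2+\lk,\qquad\Tr\big((1-\mathbb A)\gamma^{[2]}\big)\le2(\lk+1)\,n_\omega(r).
\]
Hence $\|(1-\mathbb A)\gamma^{[2]}\|_1\le Cn_\omega(r)^{1/2}$. By \eqref{eq:VA} and \eqref{eq:cut},
\[
\cE_0(A\cdot\omega)\le\cE_0(\omega)+Cr\,n_\omega(r)^{1/2}.
\]
In the same way, \eqref{eq:VA} gives $\cG(A\cdot\omega)\ge\cG(\omega)-Cr\ge1/4$. Since $\lk-M(A\cdot\omega)\ge n_\omega(r)$, Theorem \ref{thm2} yields $\cE_0(A\cdot\omega)\ge c\,n_\omega(r)/4$. This proves \eqref{eq:IR}. Summing over dyadic shells bounds $J$ on $\cO$.

For each $r>0$, the multiplier $m^{-2}B_m=(\sqrt{p^2+m^2}+|p|)^{-1}$ converges to $(2|p|)^{-1}$ uniformly on $|p|>r$ as $m\to0$. This gives \eqref{eq:Bm}. The multiplier is also at most $1/\max\{m,|p|\}$. If $\cE_0(\omega_n)=O(m_n^2)$, then by \eqref{eq:IR} the region $|p|\le r$ contributes at most
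\[
\frac{n_{\omega_n}(m_n)}{m_n}+\sum_{j\ge0:\ 2^jm_n<r}\frac{n_{\omega_n}(2^{j+1}m_n)}{2^jm_n}\le C(m_n+r)
\]
to $m_n^{-2}\Tr(B_{m_n}\gamma_n)$. Equality in \eqref{eq:Bm} follows by letting $r\to0$.
\end{proof}

On $\cO$ we have $c\le\nu\le1/\lk$, by \eqref{eq:GN} and \eqref{eq:opt}. Jensen's inequality and \eqref{eq:sub} give $J\ge\lk^3(\Tr|p|^{1/2}\gamma)^{-2}\ge c$. Hence $0<d_\kappa<\infty$.

\begin{lem}[Trial states]\label{lem:trial}
Let $\omega\in\cO$. For all small $\delta>0$ there is $\omega_\delta\in\bK$ of mass $\lk-\delta$ such that $\omega_\delta\to\omega$ in $\cY$ and $\cE_0(\omega_\delta)=(\nu(\omega)+o(1))\delta$ as $\delta\to0$.
\end{lem}

\begin{proof}
Write $\nu=\nu(\omega)$, and call $\lk-M$ the \emph{deficit} of a state. Choose states $\omega_n\to\omega$ with deficits $\delta_n>0$ and $\cE_0(\omega_n)=(\nu+o(1))\delta_n$. Along the flow \eqref{eq:T}, the mass has derivative
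\[
v(\omega)=\Tr(\gamma-\gamma^2+\alpha\alpha^*)\ge0 .
\]

Suppose first that $v(\omega)>0$, and set
\begin{equation}\label{eq:mu}
\mu=\frac1{v(\omega)}\,\frac{d}{ds}\cE_0(T_s\omega)\Big|_{s=0}.
\end{equation}
There are $s_n\sim\delta_n/v(\omega)$ with $M(T_{s_n}\omega_n)=\lk$. Hence $0\le\cE_0(T_{s_n}\omega_n)=(\nu+\mu+o(1))\delta_n$, so $\nu\ge-\mu$. The states $T_{-s}\omega$ realize every small deficit $\delta$, with energy $(-\mu+o(1))\delta$. Thus $\nu=-\mu$, and the lemma holds in this case.

It remains to treat $v(\omega)=0$. Then $\omega=(P,0)$ for a projection $P\in\cS$ of rank $\lk$. For a projection $P'\in\cS$ put
\[
w(\omega',P')=\|\sigma'-P'\|_\cS+\|\alpha'\|_\cQ^2 .
\]
If a $C^2$ map $f$ on a ball around $\omega$ is even in $\alpha$, then Taylor's formula gives, on that ball,
\begin{equation}\label{eq:even}
|f(\omega')-f(P',0)|\le C\|f\|_{C^2}\,w(\omega',P').
\end{equation}
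Fix $\eps>0$. In four steps we construct a curve issuing from $\omega$ along which the energy is at most $\nu+2\eps$ times the deficit.

\medskip\noindent
{\bf Step 1.} We compare $\omega_n$ with a nearby projection. By \eqref{eq:prod}, $\gamma_n^2\to P$ in $\cS$. Let $P_n$ be the spectral projection of $\gamma_n$ for the eigenvalues near $1$. The Riesz formula for $\gamma_n^2$ in the Banach algebra $\C+\cS$ gives $P_n\to P$ in $\cS$. For large $n$, $P_n$ has rank $\lk$, so $\cE_0(P_n,0)\ge0$. With $v_n=v(\omega_n)\to0$, we have
\[
\delta_n\le\|\gamma_n-P_n\|_1\le2v_n,\qquad\|\alpha_n\|_2^2\le v_n .
\]
We claim that
\begin{equation}\label{eq:wv}
w_n:=w(\omega_n,P_n)\le Cv_n .
\end{equation}

Otherwise $v_n=o(w_n)$ along a subsequence. Interpolating between $\fS_2$ and \eqref{eq:two} with $s=3/8$ gives $\|\Lambda^{1/4}\alpha_n\|_2^2=o(w_n)$. Write $\sigma_n-P_n=S_n+Z_n$, where
\[
S_n=P_n^\perp\sigma_nP_n^\perp\ge0,\qquad Z_n=P_n(\gamma_n-1)P_n-P_n\alpha_n\alpha_n^*-P_n^\perp\alpha_n\alpha_n^*P_n .
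\]
By \eqref{eq:two},
\[
\|P_n\alpha_n\alpha_n^*\|_\cS\le\|\Lambda^{1/2}P_n\|\,\|\alpha_n\Lambda^{1/4}\|_2\,\|\Lambda^{-1/4}\alpha_n^*\Lambda^{1/2}\|_2=o(w_n).
\]
So $\|Z_n\|_\cS=o(w_n)$. Next, $\Tr S_n\le2v_n$ and $\Tr(\Lambda S_n)=O(w_n)$ imply $\Tr(\Lambda^{1/2}S_n)=o(w_n)$. Since $\gamma_n-P_n=S_n+Z_n+\alpha_n\alpha_n^*$, \eqref{eq:W} gives $W(\gamma_n)-W(P_n)=o(w_n)$. Therefore
\[
\cE_0(\omega_n)=\cE_0(P_n,0)+\Tr(|p|S_n)+h[\alpha_n]+o(w_n)\ge(1+o(1))w_n .
\]
This contradicts $\cE_0(\omega_n)=O(\delta_n)=O(v_n)$, and proves \eqref{eq:wv}.

\medskip\noindent
{\bf Step 2.} Along a subsequence, we find states $\omega_n'$ with deficits $0<\delta_n'\to0$ such that
\begin{equation}\label{eq:good}
w(\omega_n',P_n)=O(\delta_n'),\qquad\cE_0(\omega_n')\le(\nu+\eps)\delta_n'.
\end{equation}
If $v_n=O(\delta_n)$ along a subsequence, take $\omega_n'=\omega_n$.

Otherwise $\delta_n=o(v_n)$. Put $e_n(s)=\cE_0(T_s\omega_n)$ and $N_n(s)=M(T_s\omega_n)$. The flow $T_s$ fixes $(P_n,0)$ and commutes with $\alpha\mapsto-\alpha$. By \eqref{eq:even} and \eqref{eq:wv}, uniformly for small $|s|$,
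\[
|e_n''(s)|+|N_n''(s)|+w(T_s\omega_n,P_n)\le Cv_n .
\]
Since $N_n'(0)=v_n$, there are $s_n\sim\delta_n/v_n$ with $N_n(s_n)=\lk$. The inequality $e_n(s_n)\ge0$ then gives $-e_n'(0)\le(\nu+o(1))v_n$. For fixed small $s>0$, the state $\omega_n'=T_{-s}\omega_n$ thus has
\[
\delta_n'=\big(s+O(s^2)+o(1)\big)v_n,\qquad\cE_0(\omega_n')\le\big(\nu s+O(s^2)+o(1)\big)v_n .
\]
Choosing $s$ small in terms of $\eps$ yields \eqref{eq:good}.

\medskip\noindent
{\bf Step 3.} We move $P_n$ to $P$. The standard unitary \cite[Chapter I]{Ka}
\[
U_n=\big(1+(2P-1)(P_n-P)\big)\big(1-(P_n-P)^2\big)^{-1/2}
\]
satisfies $U_nP_nU_n^*=P$ and $\|U_n-1\|_\cS\to0$. By \eqref{eq:prod}, the map $\omega'\mapsto U_n\cdot\omega'$ is linear and bounded on $\cY$, and it tends to the identity in norm. Hence $f_n(\omega')=\cE_0(U_n\cdot\omega')-\cE_0(\omega')$ tends to zero in $C^2$ on bounded sets. Also $f_n(P_n,0)=-\cE_0(P_n,0)\le0$. By \eqref{eq:even} and \eqref{eq:good}, the state $\omega_n''=U_n\cdot\omega_n'$ has deficit $\delta_n'$ and satisfies
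\[
w(\omega_n'',P)=O(\delta_n'),\qquad\cE_0(\omega_n'')\le(\nu+\eps+o(1))\delta_n'.
\]

\medskip\noindent
{\bf Step 4.} We build the curve. Let $H=|p|-\kappa\,\rho_P*|\cdot|^{-1}+\kappa P(x,y)/|x-y|$. Its last two terms are bounded operators, since $\operatorname{ran}P\subset H^{1/2}$. As $P$ minimizes the energy among projections of its rank, $\langle f,Hu\rangle=0$ for $u\in\operatorname{ran}P$ and $f\in H^{1/2}\cap\ker P$. It follows that $\operatorname{ran}P\subset H^1$ and that $H$ leaves $\operatorname{ran}P$ invariant.

Write $\omega_n''=(\gamma,\alpha)=(\gamma_d+\gamma_o,\alpha_d+\alpha_o)$, where
\[
\omega_d=(\gamma_d,\alpha_d)=\tfrac12\big(\omega_n''+(2P-1)\cdot\omega_n''\big)
\]
is the block-diagonal part. It is a state of deficit $\delta_n'$, and it lies in $\bK$ by \eqref{eq:prod}. For unit vectors $u\in\operatorname{ran}P$ and $f\in\ker P$, positivity of $\Gamma$ gives
\[
|\langle f,\alpha\bar u\rangle|^2\le\langle f,\gamma f\rangle\langle u,(1-\gamma)u\rangle\le\|\gamma-P\|^2 .
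\]
So $\alpha_o=P^\perp\alpha\bar P+P\alpha\bar P^\perp$ has $\|\alpha_o\|_2=O(\delta_n')$. By Hardy's inequality on $\operatorname{ran}P$, also $\|V\alpha_o\|_{L^2(\R^6)}=O(\delta_n')$. The identity
\[
\cE_0(\omega_n'')-\cE_0(\omega_d)=\Tr(H\gamma_o)-\tfrac\kappa2W(\gamma+\gamma_d-2P,\gamma_o)-\tfrac\kappa2\Re\langle\alpha+\alpha_d,V\alpha_o\rangle
\]
is clear for $\alpha\in H^{1/2}(\R^6)$ and extends to $\cY$ by continuity. Its three terms are $0$, $O((\delta_n')^2)$ and $O((\delta_n')^{3/2})$. Hence $\cE_0(\omega_d)\le(\nu+\eps+o(1))\delta_n'$.

For $0\le t\le1$, set $\omega^t=(P+t(\gamma_d-P),\sqrt t\,\alpha_d)$. This is a state. Indeed, on $\ker P$ it is a dilution of $\omega_d$, and on $\operatorname{ran}P$ its matrix dominates that of $\omega_d$ multiplied on both sides by $\mathrm{diag}(1,\sqrt t)$. Its deficit is $t\delta_n'$, its $\sigma$-coordinate is affine in $t$, and $\omega^t\to\omega$ as $t\to0$. For a fixed large $n$,
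\[
\cE_0(\omega^t)=t\,\cE_0(\omega_d)+\tfrac\kappa2t(1-t)W(\gamma_d-P)\le(\nu+2\eps)\,t\delta_n'\qquad(0\le t\le1).
\]
A diagonal argument as $\eps\to0$ gives states $\omega_\delta\to\omega$ with $\cE_0(\omega_\delta)\le(\nu+o(1))\delta$. The reverse inequality holds by the definition of $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}
{\bf Step 1.} We prove the upper bound in \eqref{eq:law}. Let $\omega\in\cO$, take $\omega_\delta$ from Lemma \ref{lem:trial}, and put $\epsilon=m^{-1}(2\nu(\omega)\delta/J(\omega))^{1/2}$. Then $\cE_0(\omega_\delta)=O(\epsilon^2)$. By \eqref{eq:dil} and Lemma \ref{lem:IR},
\[
F_m(\lk-\delta)\le\epsilon^{-1}\cF_{m\epsilon}(\omega_\delta)=(1+o(1))\Big(\frac{\nu(\omega)\delta}\epsilon+\frac{m^2\epsilon J(\omega)}2\Big).
\]
The last bracket equals $m(2\nu(\omega)J(\omega)\delta)^{1/2}$. Optimizing over $\omega$ gives
\begin{equation}\label{eq:up}
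\limsup_{\delta\searrow0}\delta^{-1/2}F_m(\lk-\delta)\le m\sqrt{2d_\kappa}.
\end{equation}

\medskip\noindent
{\bf Step 2.} We show that states of low energy concentrate. Let $\omega_n\in\bK$ satisfy $\lk/2\le M(\omega_n)\le\lk$ and $\cF_m(\omega_n)\to0$. Then both $\cE_0(\omega_n)$ and $\Tr(B_m\gamma_n)$ tend to zero. If $\cG(\omega_n)$ were bounded along a subsequence, \eqref{eq:sub} would keep mass at least $\lk/4$ in a fixed ball of momenta, on which $B_m\ge c>0$. So $\epsilon_n=1/\cG(\omega_n)\to0$. By Lemma \ref{lem:comp}, up to translations and a subsequence,
\begin{equation}\label{eq:conv}
\omega_n^{(\epsilon_n)}\to\omega\in\cO\quad\text{in }\cY .
\end{equation}

\medskip\noindent
{\bf Step 3.} We prove existence. By Step 2 there is $\eta>0$ such that every state with $\lk/2\le M\le\lk$ and $\cF_m\le\eta$ has two properties: it satisfies $\cE_0+m\le c_0\cG$, and it has mass at least $\lk/2$ in some unit ball.

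Let $\lambda\in(\lk/2,\lk)$ be so close to $\lk$ that $F_m(\lambda)<\eta$. A minimizing sequence is bounded in $\cY$ by Theorem \ref{thm2}. After translations, a subsequence has a weak limit $\omega'$ with $\lk/2\le M(\omega')\le\lambda$. Lemma \ref{lem:lsc} gives $\cF_m(\omega')\le F_m(\lambda)<\eta$. Thus Lemma \ref{lem:add} applies to $\omega'$ and forces $M(\omega')=\lambda$. So $\omega'$ is a minimizer.

\medskip\noindent
{\bf Step 4.} We prove the lower bound and identify the limit. Let $\omega_n$ be minimizers with $\delta_n=\lk-\lambda_n\searrow0$. By Steps 1 and 2, \eqref{eq:conv} holds along a subsequence. Write
\[
\epsilon_n=y_n\,m^{-1}\big(2\nu(\omega)\delta_n/J(\omega)\big)^{1/2}.
\]
From \eqref{eq:dil}, \eqref{eq:nu} and \eqref{eq:Bm} we obtain
\begin{align*}
F_m(\lambda_n)=\epsilon_n^{-1}\cF_{m\epsilon_n}\big(\omega_n^{(\epsilon_n)}\big)
&\ge(1+o(1))\Big(\frac{\nu(\omega)\delta_n}{\epsilon_n}+\frac{m^2\epsilon_nJ(\omega)}2\Big)\\
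&=(1+o(1))\,m\sqrt{2\nu(\omega)J(\omega)\delta_n}\ \frac{y_n+y_n^{-1}}2 .
\end{align*}
Comparison with \eqref{eq:up} shows that $\nu(\omega)J(\omega)=d_\kappa$ and $y_n\to1$. Hence $d_\kappa$ is attained, and \eqref{eq:rate} and \eqref{eq:law} hold along the subsequence. Since the sequence $\lambda_n\nearrow\lk$ was arbitrary, \eqref{eq:law} holds in full.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS} V. Bach, E. H. Lieb and J. P. Solovej, Generalized Hartree--Fock theory and the Hubbard model, J. Stat. Phys. 76 (1994), 3--89.

\bibitem{Cha} S. Chandrasekhar, The maximum mass of ideal white dwarfs, Astrophys. J. 74 (1931), 81--82.

\bibitem{CGNO} B. Chen, Y. Guo, P. T. Nam and D. H. Ou Yang, Mass-critical neutron stars in the Hartree--Fock and Hartree--Fock--Bogoliubov theories, arXiv:2504.16462.

\bibitem{CGNO2} B. Chen, Y. Guo, P. T. Nam and D. H. Ou Yang, Pseudo-relativistic fermionic systems with attractive Yukawa potential, arXiv:2601.19751.

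\bibitem{Fr} R. L. Frank, A simple proof of Hardy--Lieb--Thirring inequalities, Comm. Math. Phys. 290 (2009), 789--800.

\bibitem{GZ} Y. Guo and X. Zeng, Ground states of pseudo-relativistic boson stars under the critical stellar mass, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1611--1632.

\bibitem{He} I. W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, Comm. Math. Phys. 53 (1977), 285--294.

\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, Springer, 1995.

\bibitem{LL} E. Lenzmann and M. Lewin, Minimizers for the Hartree--Fock--Bogoliubov theory of neutron stars and white dwarfs, Duke Math. J. 152 (2010), 257--315.

\bibitem{LY} E. H. Lieb and H.-T. Yau, The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics, Comm. Math. Phys. 112 (1987), 147--174.

\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

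\bibitem{Ng} D.-T. Nguyen, Blow-up profile of neutron stars in the Hartree--Fock--Bogoliubov theory, arXiv:1903.10062.

\bibitem{SSS} J. P. Solovej, T. \O. S\o rensen and W. L. Spitzer, Relativistic Scott correction for atoms and molecules, Comm. Pure Appl. Math. 63 (2010), 39--118.

\bibitem{SW} E. M. Stein and G. Weiss, Introduction to Fourier Analysis on Euclidean Spaces, Princeton University Press, 1971.

\bibitem{Ya} D. Yafaev, Sharp constants in the Hardy--Rellich inequalities, J. Funct. Anal. 168 (1999), 121--144.

\end{thebibliography}

\end{document}
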